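\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\al}{\alpha}
\newcommand{\iv}[2]{\llbracket #1,#2\rrbracket}

\begin{document}
\sloppy
\title{Universality of the atomic length on affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapelier-Laget and Gerber proved that the atomic length maps a finite Weyl group onto an interval, unless the rank is two. We solve the corresponding problem in every affine type, twisted or not: the atomic length takes all nonnegative integer values if and only if the rank is at least three and the type is not $A_3^{(1)}$. We also prove that the entropy of affine signed permutations is universal in every rank $n\geq4$, as conjectured by Chapelier-Laget, Gerber, Jacon and Lecouvey.
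\end{abstract}
\maketitle

\section*{Introduction}

Let $W$ be the Weyl group of a Kac-Moody algebra and let $\rho$ be the sum of the fundamental weights. The \textit{atomic length} of $w\in W$ is $\sL(w)=\h(\rho-w\rho)$, the sum of the heights of the inversions of $w$. This statistic is due to Chapelier-Laget and Gerber \cite{CG}. By their main theorem, if $W$ is finite and irreducible of rank other than $2$, its values fill the whole interval from $0$ to $\sL(w_0)$. The case of symmetric groups goes back to \cite{SU}. Replacing $\rho$ by a dominant weight $\lambda$ gives a statistic $\sL_\lambda$, and the theorem of Granville and Ono on core partitions \cite{GO} amounts to the surjectivity of $\sL_{\Lambda_0}$ in type $A_n^{(1)}$ for $n\geq3$. This led the authors of \cite{CG} to ask when the image of an atomic length is an interval.

\medskip

For affine groups, the question becomes one about quadratic forms with congruence conditions. The closest earlier work is that of Chapelier-Laget, Gerber, Jacon and Lecouvey \cite{CGJL}. Using a theorem of Hall, they show that $\sL$ is surjective in type $A_n^{(1)}$ if and only if $n\geq4$. They conjecture that a related statistic, the entropy of affine signed permutations, is universal as well, and prove this when $2n+1$ is prime. They also treat classical types of large rank for a suitably adjusted weight. Other weights in affine type $A$ are studied in \cite{GN}.

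\medskip

In this paper, we extend the theorem of \cite{CG} to all affine types. Let $W$ be an affine Weyl group of rank $n$, that is, with $n+1$ simple reflections. Theorem~\ref{main} states that
\begin{center}
$\sL:W\to\N$ is surjective if and only if $n\geq3$ and the type is not $A_3^{(1)}$.
\end{center}
In particular, five of the six types of rank $3$ are universal, although only three variables are available. We also prove the entropy conjecture of \cite{CGJL} (Theorem~\ref{entropy}), and deduce surjectivity for many indefinite Weyl groups (Corollary~\ref{KM}).

The idea of applying Hall's theorem comes from \cite{CGJL}; we use it on subsystems of $E_6$ and $E_8$. In types $B$ and $C$, we prescribe both the norm of a translation and a linear form in it, in the spirit of Cauchy's proof of the polygonal number theorem. The theorem of \cite{CG} supplies the small values throughout. The remaining finite verifications are printed in full and can be done by hand.

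\medskip

The paper is organised as follows. Section~\ref{s:arith} collects the arithmetic tools, and Section~\ref{s:dist} expresses $\sL$ as a squared distance. Section~\ref{s:signed} deals with the entropy and with types $D_n^{(1)}$ and $A_{2n}^{(2)}$. Types $B_n^{(1)}$ and $C_n^{(1)}$ occupy Section~\ref{s:BC}, and the exceptional types Section~\ref{s:exc}. The main theorem is assembled in Section~\ref{s:main}.

\section{Sums of squares and Hall's theorem}\label{s:arith}

We write $\N=\{0,1,2,\dots\}$. The \textit{length} of an integer interval is its number of elements. Besides Lagrange's four-square theorem, we need the following classical results.

\begin{Th}[Legendre, Gauss]\label{three}
A positive integer congruent to $1,2,3,5$ or $6$ modulo $8$ equals $|z|^2$ for some primitive $z\in\Z^3$.
\end{Th}

In particular, if $N$ is odd, then $2N=a^2+b^2+c^2$ with $a,b$ odd and $c$ even. Hence $N$ has the form $x^2+y^2+2z^2$.

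\begin{Th}[Hall \cite{Hall}]\label{hall}
For every $v\in\Z^d$, there is $u\in\Z^d$ such that each of $u$ and $u+v$ has pairwise distinct entries modulo $d+1$.
\end{Th}

Hall's statement is that $d+1$ elements of $\Z/(d+1)$ with sum zero are the termwise differences of two orderings of this group. We apply it to $(v_1,\dots,v_d,-\sum v_i)$.

\begin{Lem}\label{rot}
Let $(\ell,e)$ be $(5,1)$ or $(3,2)$. If $x^2+ey^2$ is a positive multiple of $\ell$, then it equals $x'^2+ey'^2$ with $\ell\nmid x'y'$, where $(x',y')$ is the image of $(x,y)$ under an element of $\mathrm{GL}_2(\Z[1/\ell])$.
\end{Lem}

\begin{proof}
We have $\ell=\pi\bar\pi$ in $\Z[\sqrt{-e}]$. Write $x+y\sqrt{-e}=\pi^i\bar\pi^j\xi$ with $\xi$ prime to $\ell$, and replace it by $\pi^{i+j}\xi$. This element is not divisible by $\ell$, but its norm is.
\end{proof}

\begin{Lem}\label{mordell}
Let $c$ be one of $(0,1,2,3)$, $(0,1,1,2)$, $(1,1,3,3)$, $(1,1,1,1)$. Let $A$ be odd and $B^2\leq A|c|^2$, with $B$ odd in the last two cases. Then some $k\in\Z^4$ satisfies $|k|^2=A$ and $(k\mid c)=B$.
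\end{Lem}

\begin{proof}
The integer $A|c|^2-B^2$ is $1$ or $2$ modulo $4$, or $3$ modulo $8$, so it equals some $x^2+y^2+z^2$. By a theorem of Mordell \cite{Mordell}, there are $c',k\in\Z^4$ with $|c'|^2=|c|^2$, $(k\mid c')=B$ and $|k|^2=A$. (Indeed, the rational quaternions $c$ and $(B+x\mathbf i+y\mathbf j+z\mathbf k)c/|c|^2$ have these inner products. They lie in a maximal integral lattice of $\Q^4$, which is unimodular and hence isometric to $\Z^4$.) Up to signs and order, $c'$ is $c$, $(0,0,2,4)$ or $(0,0,0,2)$. The last two are excluded by the parity of $B$.
\end{proof}

\section{Atomic length as a squared distance}\label{s:dist}

We follow the notation of \cite{Kac} for affine types, and call an integer \textit{attained} if it lies in $\sL(W)$. The restriction of $\sL$ to a standard parabolic subgroup is the atomic length of that subgroup, so the following result applies to it.

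\begin{Th}[{\cite[Section 6]{CG}}]\label{finite}
For a finite irreducible Weyl group of rank $n\neq2$, the image of $\sL$ is $\iv0{\sL(w_0)}$. In types $B_n$ and $C_n$, $\sL(w_0)$ equals $b_n=n(n+1)(4n-1)/6$. In types $A_3,D_4,F_4,E_6,E_7,E_8$, it equals $10,28,110,156,399,1240$. In type $C_2$, the image is $\{0,1,3,4,6,7\}$.
\end{Th}

Now let $W$ be affine of rank $n$. Realise the simple roots $\al_0,\dots,\al_n$ as affine functions on a Euclidean space of dimension $n$, with gradients $\dot\al_i$, so that $s_i$ is the reflection in $\{\al_i=0\}$. The fundamental alcove contains points $p,q$ such that
$$\al_i(q)=\kappa\quad\text{and}\quad\al_i(p)=\kappa'|\dot\al_i|^2\qquad(0\leq i\leq n)$$
for some constants $\kappa,\kappa'>0$. The next formula is a form of \cite[Lemma 8.1]{CG}.

\begin{Lem}\label{dist}
We have $|wp-q|^2=|p-q|^2+4\kappa\kappa'\sL(w)$ for all $w\in W$.
\end{Lem}

\begin{proof}
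This holds for $w=e$. Replacing $w$ by $ws_i$ adds $\h(w\al_i)$ to $\sL(w)$. Since $s_ip=p-2\kappa'\dot\al_i$, it adds $4\kappa'\al_i(w^{-1}q)=4\kappa\kappa'\h(w\al_i)$ to the left-hand side.
\end{proof}

\begin{Rem}\label{dual}
Transposing the Cartan matrix replaces $\al_i$ by $2\al_i/|\dot\al_i|^2$ and exchanges $p$ and $q$. Therefore dual types have the same image.
\end{Rem}

Suppose that $W$ is of type $X_n^{(1)}$ with $X_n$ simply-laced, with Coxeter number $h$ and roots of squared norm $2$. A weight $x$ of $X_n$ is \textit{regular} if $(x\mid\gamma)\notin h\Z$ for all roots $\gamma$.

\begin{Lem}\label{regular}
If $x,x'$ are regular weights, then $\frac12|x-x'|^2$ is attained.
\end{Lem}

\begin{proof}
Take $\al_0=h-(\theta\mid\cdot)$, where $\theta$ is the highest root. Then $p=q=\bar\rho$ is the finite Weyl vector, and $\sL(w)=\frac12|w\bar\rho-\bar\rho|^2$. With $a_i$ the marks, we have $\sum a_i\al_i=h=\sum a_i$, so $\bar\rho$ is the only weight in the open alcove. Hence $x$ and $x'$ lie in $W\bar\rho$.
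\end{proof}

\section{Entropy of affine signed permutations}\label{s:signed}

Fix a modulus $h$. A \textit{class} is an element of $\Z/h$ up to sign, and $a\sim b$ means $a\equiv\pm b \pmod h$.

\begin{Def}
Let $X$ be a set of classes. An integer vector $y$ is \textit{realised on $X$} if, after appending zeros, it equals $x'-x$, where each of $x,x'\in\Z^{|X|}$ meets every class of $X$ once.
\end{Def}

This depends only on the multiset of classes of the entries of $y$. Both $y$ and $X$ may be multiplied by a unit modulo $h$. We use three moves, in which all signs are independent.
\begin{itemize}
\item One class $u$ realises $(0)$, and also $(2u)$. We call the latter a \textit{flip} at $u$.
\item Two classes $u,v$ realise $(u\pm v,u\pm v)$.
\item Three classes $u,v,w$ realise $(u\pm v,v\pm w,w\pm u)$.
\end{itemize}
Moves on disjoint sets of classes can be combined.

\subsection{Odd modulus}

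\begin{Lem}\label{odd}
Let $h=2n+1$ and $X=\{1,\dots,n\}$. If $n\geq4$, every $y\in\Z^4$ is realised on $X$. If $n=3$, every $y\in\Z^3$ is realised on $X$.
\end{Lem}

\begin{proof}
If the nonzero classes of $y$ are distinct, flips suffice. Otherwise, for $n\geq4$, we may take $y=(d,d,a,b)$ with $d\not\sim0$. Let $\Gamma_d$ be the graph on $X$ joining $u\neq v$ when $u+v\sim d$ or $u-v\sim d$. It has $n-1$ edges and all degrees at most $2$, and each edge realises $(d,d)$. The pair $(a,b)$ is realised on at most two classes, by flips or by an edge of $\Gamma_a$. If $n\geq6$, some edge of $\Gamma_d$ avoids these classes.

For $n=5$ we may assume $d=1$. Then $\Gamma_1$ is the path $1,2,3,4,5$, and the only bad set is $\{2,4\}$. If it arises as an edge of $\Gamma_a$, choose another edge. If it arises from flips, then $\{a,b\}=\{3,4\}$, which is also realised on $\{2,5\}$.

For $n=4$ we may assume $d\in\{1,3\}$. The complements $\{3,4\},\{1,4\},\{1,2\}$ of the edges of $\Gamma_1$ realise all pairs except $(1,4)$ and $(2,3)$. Now $(1,1,4,1)$ is realised by the triple $\{1,2,3\}$ and a flip at $4$, and $(1,1,3,2)$ by the triple $\{2,3,4\}$ and a flip at $1$. The graph $\Gamma_3$ is a triangle on $\{1,2,4\}$, and the sets $\{3,u\}$ realise all pairs except $(3,3)$. Finally, $(3,3,3,3)$ is realised by the triangle and a flip at $3$.

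For $n=3$ we may take $y=(1,1,a)$. For $a\sim0,1,2$, use an edge of $\Gamma_1$ and the remaining class. For $a\sim3$, use the triple $\{1,2,3\}$.
\end{proof}

An \textit{affine signed permutation} of rank $n$ is a bijection $w$ of $\Z$ with $w(-i)=-w(i)$ and $w(i+2n+1)=w(i)+2n+1$. Its entropy is
$$E(w)=\frac12\sum_{i=1}^{2n+1}(w(i)-i)^2=\sum_{i=1}^n(w(i)-i)^2 .$$
The following statement was conjectured in \cite{CGJL}, and proved there for $2n+1$ prime.

\begin{Th}\label{entropy}
The entropy takes every value in $\N$ if and only if $n\geq4$.
\end{Th}

\begin{proof}
For $n\leq3$, the value $7$ is missed. For $n\geq4$, write $N=|y|^2$ with $y\in\Z^4$, and realise $y$ as $x'-x$ by Lemma~\ref{odd}. The affine signed permutation with $w(x_i)=x'_i$ has entropy $N$.
\end{proof}

\begin{Prop}[Type $A_{2n}^{(2)}$]\label{A2n}
For $n\geq3$, $\sL$ is surjective.
\end{Prop}

\begin{proof}
Let $h=2n+1$, and take the simple roots $x_1$, $x_{i+1}-x_i$, $2h-2x_n$. Then $W$ is the group of signed permutations extended by $2h\Z^n$. We have $p=(1,3,\dots,2n-1)$, $q=(2,4,\dots,2n)$ and $|wp-q|^2=8\sL(w)+n$.

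Write $8N+3=z_1^2+z_2^2+z_3^2$, with all $z_i$ odd. We must match the odd and the even elements of $\iv1{2n}$ in $n$ pairs $\{r,s\}$ so that, with suitable signs, the numbers $\pm r\pm s$ are $z_1,z_2,z_3,1,\dots,1$ modulo $2h$. Modulo $2$ this is automatic. The odd elements and the even elements each represent all nonzero classes modulo $h$, so Lemma~\ref{odd} settles $n=3,4$.

Let $n\geq5$. Changing signs and reducing modulo $2h$, we may assume $h\geq z_1\geq z_2\geq z_3\geq1$. Put $f=z_1+3$ if $z_1\leq2n-3$, $f=2n$ if $z_1=2n-1$, and $f=2n-2$ if $z_1=h$. Then $\{3,f\}$ gives $z_1$. Put $e=z_2+2$ if $z_2\leq5$, and $e=z_2-2$ otherwise. Use the following pairs.
$$\begin{array}{ll}
z_3\geq7: & \{1,z_1-1\},\ \{2,z_2-2\},\ \{3,z_3-3\},\\
z_3\in\{3,5\},\ z_2<h: & \{1,4\},\ \{2,e\},\ \{3,f\}\quad(\text{here }4<e<f),\\
z_3\in\{3,5\},\ z_2=h: & \{1,2n\},\ \{2,2n-1\},\ \{3,z_3+3\},\\
z_3=1,\ z_2\geq5: & \{1,z_1-1\},\ \{2,z_2-2\},\\
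z_3=1,\ z_2\leq3: & \{1,2\},\ \{3,f\}.
\end{array}$$
In each case, the unused integers form runs of even length. Pairing consecutive integers in these runs gives the remaining entries $1$.
\end{proof}

\subsection{Even modulus}

\begin{Prop}[Type $D_n^{(1)}$]\label{Dn}
For $n\geq4$, $\sL$ is surjective.
\end{Prop}

\begin{proof}
Here $h=2r$ with $r=n-1$. There are $n$ classes, and a vector of $\Z^n$ meeting all of them is a regular weight. By Lemma~\ref{regular}, it suffices to realise some $y$ with $|y|^2=2N$.

If $N$ is odd, write $2N=a^2+b^2+c^2$ with $a,b$ odd and $c$ even. The classes $(a\pm b)/2$ are distinct and realise $(a,b)$. We are done if $c\sim0$, or if the flip at $c/2$ avoids these two classes. Otherwise $c\sim a\pm b$, and the three distinct classes $0,a,c$ realise $(a,b,c)$.

If $N$ is even, take $y\in2\Z^4$. An even class $d\not\sim0$ is realised by a flip at $d/2$ or at $r-d/2$. These two classes differ from $0$ and $r$, they determine $d$, and they are distinct unless $d\sim r$. So flips suffice, except in two cases.

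If $y=(r,r,a,b)$, realise $(r,r)$ on $\{0,r\}$. Then realise $(a,b)$ by flips, or on $\{1,r-1\}$ if $a\sim b\sim r$.

If $y=(d,d,d,a)$ with $d\not\sim0,r$, realise $(d,d)$ on $\{0,d\}$, and $(d,a)$ by flips avoiding $d$. This fails only if $a\sim d\sim2d$ or $a\sim r\sim2d$. In the first case, use the pairs $\{0,d\}$ and $\{r,r-d\}$. In the second, use the triple $\{0,d,r\}$ and the flip at $d/2$.
\end{proof}

\section{Types $B_n^{(1)}$ and $C_n^{(1)}$}\label{s:BC}

We use the following realisations, for $n\geq3$, and put $c=p-q$.
$$\begin{array}{lllllll}
\hline
&\text{indices}&m&\text{simple roots}&p_i&q_i&c_i\\ \hline
B_n^{(1)}&\iv0{n-1}&n(2n-1)&x_0+x_1,\ x_{i+1}-x_i,\ m-x_{n-1}&2ni&(2n-1)i&i\\
C_n^{(1)}&\iv1n&2n(n+1)&2x_1,\ x_{i+1}-x_i,\ 2m-2x_n&2ni&(n+1)(2i-1)&n+1-2i\\ \hline
\end{array}$$
In both cases $\kappa\kappa'=m$. In type $C$, $W$ is the group of signed permutations extended by $2m\Z^n$. In type $B$, it has index $2$ in that group, with the coset representative $x_0\mapsto-x_0$ fixing $p$. Call $z\in\Z^n$ \textit{admissible} if, up to order, $z_i\equiv\pm p_{\sigma(i)}\pm q_i\pmod{2m}$ for some permutation $\sigma$. By Lemma~\ref{dist}, $N$ is attained if and only if
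$$|z|^2=4mN+|c|^2\quad\text{for some admissible }z.$$

\subsection{Small ranks}

In type $B$, the Chinese remainder theorem shows that $z$ is admissible if and only if it is a signed permutation of $c$ modulo $2n-1$ and also modulo $2n$.

\begin{Lem}[Types $B_3^{(1)}$, $B_4^{(1)}$]\label{smallB}
In these types, $\sL$ is surjective.
\end{Lem}

\begin{proof}
For $n=4$, take a primitive $(z_1,z_2,z_3)$ of squared norm $112N+14$. Considering squares modulo $7$ and $16$, we see that it is a signed permutation of $(1,2,3)$ modulo $7$ and modulo $8$. So $(0,z_1,z_2,z_3)$ is admissible.

For $n=3$, take a primitive $z$ with $|z|^2=60N+5$. Being nonzero modulo $5$, it is a signed permutation of $(0,1,2)$ modulo $5$. Exactly one entry, say $z_1$, is odd, and exactly one is divisible by $3$. If these entries differ, $z$ is admissible. Otherwise, choose signs so that $3\mid z_2+z_3$, and write
\begin{equation}\label{split}
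|z|^2=z_1^2+2r^2+2s^2,\qquad r=\tfrac12(z_2+z_3),\quad s=\tfrac12(z_2-z_3).
\end{equation}
Apply Lemma~\ref{rot} to $z_1^2+2r^2$. The vector $(z_1',r'+s,r'-s)$ has the same norm and is nonzero modulo $5$, and its odd entry $z_1'$ is prime to $3$.
\end{proof}

In type $C$, there is a further parity condition. Suppose that $z$ is a signed permutation of $c$ modulo $2n+2$ and also modulo $2n$. Let $G(z)$ be the bipartite multigraph on two copies of the set $\{|c_1|,\dots,|c_n|\}$ in which each entry of $z$ is an edge, joining its class modulo $2n+2$ to its class modulo $2n$. The vertices $0$ have degree $1$, and the others have degree $2$.

\begin{Lem}\label{graph}
The cycles of $G(z)$ can be declared good or bad so that the following hold.
\begin{enumerate}
\item If no cycle is bad, then $z$ is admissible.
\item Adding an odd multiple of $m$ to an entry changes the status of the cycle through it.
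\item A cycle formed by two entries that are equal up to sign is good.
\item If $n$ is even and $|z|^2\equiv|c|^2\pmod{4m}$, then the number of bad cycles is even.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $i^*=n+1-i$, so that $p_{i^*}=m-p_i$, $q_{i^*}=m-q_i$ and $c_{i^*}=-c_i$. For signs $\epsilon,\epsilon'$, the integer $\epsilon p_j-\epsilon'q_i$ is $\epsilon c_j$ modulo $2n+2$ and $\epsilon'c_i$ modulo $2n$. The least common multiple of these moduli is $m$. Hence each entry of $z$ is $\pm p_j\pm q_i$ modulo $2m$ for a \textit{label} $(j,i)$, where $|c_j|$ and $|c_i|$ are the ends of its edge. The pair $(j^*,i^*)$ is also a label, and an edge in a cycle has no others.

The vector $z$ is admissible if the labels can be chosen so that two edges at a common vertex use different indices there. The choice at one edge propagates along its component. Call a cycle good if this closes up consistently. Then (1) and (3) are clear. Adding $m$ turns $(j,i)$ into $(j^*,i)$, which gives (2). For (4), add $m$ to one entry in each bad cycle. The result is admissible, so its squared norm is $|c|^2$ modulo $4m$. Each addition changes the squared norm by $2m$ modulo $4m$, because the entries are odd and $4\mid m$.
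\end{proof}

\begin{Lem}[Types $C_3^{(1)}$ to $C_6^{(1)}$]\label{smallC}
In these types, $\sL$ is surjective.
\end{Lem}

\begin{proof}
By Theorem~\ref{finite}, we may assume $N>b_n$. For odd $n$, we look for the admissible vector in the form $2z$.

\textit{Rank $3$.} Take $z\in\Z^3$ with $|z|^2=24N+2$. It is a signed permutation of $(0,1,1)$ modulo $4$ and modulo $3$. The graph $G(2z)$ has no cycle unless the even entry, say $z_1$, is divisible by $3$. In that case, choose signs with $3\mid z_2+z_3$ and use \eqref{split}. If $z_1=r=0$, the cycle is good by Lemma~\ref{graph}(3). Otherwise, Lemma~\ref{rot} gives a vector of the same norm whose even entry is prime to $3$.

\textit{Rank $4$.} Write $16(N-25)+2=x_1^2+x_2^2+16y^2$ with $x_1,x_2$ odd. By Lemma~\ref{rot}, we may assume $5\nmid x_2$. By the same lemma, $10(x_1^2+16y^2)=z_1^2+z_2^2$ with $5\nmid z_1z_2$. Put $(z_3,z_4)=(x_2\pm60,3x_2\mp20)$. Then $|z|^2=160N+20$.

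Each of $(z_1,z_2)$ and $(z_3,z_4)$ has entries prime to $5$ and squared norm $10$ modulo $80$. So each is a signed permutation of $(1,3)$ modulo $8$ and modulo $10$. If $G(z)$ is a single cycle, it is good by Lemma~\ref{graph}(4). Otherwise it consists of two cycles of the same status, one through $z_3$ and one through $z_4$. Changing the sign $\pm$ reverses both statuses, since $m=40$.

\textit{Rank $5$.} Take a primitive vector of $\Z^3$ of squared norm $60N-315$. It is a signed permutation of $(1,2,2)$ modulo $6$ and of $(0,1,2)$ modulo $5$. Append $(6,17)$ or $(18,1)$, both of squared norm $325$, so that the two odd entries have different classes modulo $5$. The resulting $z$ has $|z|^2=60N+10$, and is a signed permutation of $(0,1,1,2,2)$ modulo $6$ and modulo $5$. By construction, $G(2z)$ has no double edge. It has no $4$-cycle either, because the entry $6$ or $18$ joins a vertex $0$ to a nonzero vertex.

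\textit{Rank $6$.} Take a primitive vector of $\Z^3$ of squared norm $336N-917$. Its entries are odd, it is a signed permutation of $(1,2,3)$ modulo $7$, and exactly one entry $a$ is prime to $3$. The vectors
$$(1,5,31),\quad(11,5,29),\quad(19,1,25),\quad(17,13,23)$$
have squared norm $987$, and are signed permutations of $(1,2,3)$ modulo $7$. Up to signs, the first two are $(1,5,5)$ modulo $12$ and the last two are $(5,1,1)$. Append one whose first entry is $\pm a$ modulo $12$ but not modulo $7$. Then $|z|^2=336N+70$ and $G(z)$ is a single hexagon, which is good by Lemma~\ref{graph}(4).
\end{proof}

\subsection{Covering by intervals}

For a set $J$ of indices, let $S_J$ be the set of values of $\frac1{4m}\sum_{i\in J}(z_i^2-c_i^2)$, where $z_i\equiv\pm p_{\sigma(i)}\pm q_i\pmod{2m}$ and $\sigma$ permutes $J$. These values are attained, and $S_J+S_K\subseteq S_{J\cup K}$ if $J$ and $K$ are disjoint. For one index,
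\begin{equation}\label{Si}
S_i=\{mk^2+c_ik\mid k\in\Z\}\cup\{mk^2+(p_i+q_i)k+p_iq_i/m\mid k\in\Z\}.
\end{equation}
Put $H_j=j(2j-1)$. Then $S_i$ contains $0$ and $m\pm c_i$. It also contains $2i^2$ and $H_{n-i}$ in type $B$, and $H_i$ and $H_{n+1-i}$ in type $C$.

Taking $z=c+2mk$ on four indices gives the value $m|k|^2+(k\mid c)$, to which Lemma~\ref{mordell} applies. In type $B$ we obtain
\begin{equation}\label{winB}
mA+B\in S_{\iv03}\qquad(A\text{ odd},\ B^2\leq14A).
\end{equation}
In type $C$, for $n\geq7$, put $l=\lceil n/2\rceil-2$, except that $l=1$ for $n=7$. Up to signs and order, $(c_{l+1},\dots,c_{l+4})$ is $(1,1,3,3)$ for even $n$ and $2(0,1,1,2)$ for odd $n$. For odd $A\geq3$, these four indices therefore give $mA+B$ for all odd $B\in\iv{-7}7$, respectively all even $B\in\iv{-8}8$. We add the values given by Theorem~\ref{finite} on $\iv1l$.

In both types, we thus have a set $J$ and an interval $I$ such that
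\begin{equation}\label{win}
mA+I\subseteq S_J\quad\text{for all odd }A\geq3 .
\end{equation}
In type $B$, $J=\iv03$ and $I=\iv{-6}6$. In type $C$, $J=\iv1{l+4}$, and $I$ is $\iv{-7}{7+b_l}$ for even $n$ and $\iv{-8}{8+b_l}$ for odd $n$. The next lemma is immediate from \eqref{win}.

\begin{Lem}\label{cover}
Assume \eqref{win}, and let $K$ be the complement of $J$. If $I+S_K$ contains an interval of length $2m$ starting at $s$, then every $N\geq3m+s$ is attained.
\end{Lem}

One index has $|c_i|=n-1$, namely $i=n-1$ in type $B$ and $i=n$ in type $C$. Adding its values $0,m\pm(n-1)$ to an interval of length at least $m-n+1$ gives an interval of length at least $2m$ with the same starting point. We call this step \textit{doubling}.

\begin{Lem}\label{large}
The map $\sL$ is surjective in type $B_n^{(1)}$ for $n\geq10$, and in type $C_n^{(1)}$ for $n\geq14$.
\end{Lem}

\begin{proof}
In type $B$, add to $I$ successively $\{0,6\}\subseteq S_{n-2}$, $\{0,15\}\subseteq S_{n-3}$, and $\{0,2i^2\}\subseteq S_i$ for $i=4,\dots,n-4$. Each step is at most the current length, so we obtain an interval of length $34+2\sum_{i=4}^{n-4}i^2$. This is at least $m-n+1=2n^2-2n+1$: for $n=10$ we have $188\geq181$, and the increments satisfy $2(n-3)^2\geq4n$. By doubling, every $N\geq3m-6$ is attained, and $3m\leq b_n$.

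In type $C$, let $g$ be the length of $I$. Since $l\geq5$ and $n\leq2l+4$, we have $g\geq15+b_l\geq6n$. Put $a=l+5$ and consider the following sequence in $S_{\iv a{n-1}}$:
$$H_a,\ H_{a+1},\ \dots,\ H_{n-1},\ H_a+H_{a+1},\ H_a+H_{a+2},\ \dots,\ H_a+H_{n-1}.$$
Each term exceeds the previous one by at most $g$. Indeed, $H_{j+1}-H_j<4n$ for $j<n$. The step $H_a+H_{a+1}-H_{n-1}$ equals $96\leq110=g$ for $n=14$. For $n\geq15$ we have $l\geq6$ and $n-1\geq2l+2$, so this step is at most $-4l^2+28l+105\leq129<g$. Adding $I$ therefore gives an interval of length at least $H_{n-1}+6n\geq m-n+1$. By doubling, every $N\geq3m+H_a$ is attained, and $3m+H_a\leq4m\leq b_n$.

In both types, Theorem~\ref{finite} gives the smaller values.
\end{proof}

\begin{Lem}\label{medium}
The map $\sL$ is surjective in type $B_n^{(1)}$ for $6\leq n\leq9$, and in type $C_n^{(1)}$ for $7\leq n\leq13$.
\end{Lem}

\begin{proof}
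For $B_8^{(1)}$ and $B_9^{(1)}$, we first enlarge $J$ to $\iv05$. The set $S_4+S_5$ contains $15,28,32,43,50$, respectively $28,32,45,50,60,73,82,95$. So \eqref{win} holds with $I=\iv9{56}$, respectively $I=\iv{22}{101}$.

For each type, we list elements of the sets \eqref{Si}, and a chain in $S_K$ made of sums of these elements with distinct indices. The gaps of the chain are at most the length $g$ of $I$, and its last term exceeds its first by at least $2m-g$. By Lemma~\ref{cover}, every $N\geq N_0$ is attained, with $N_0$ as listed.

Theorem~\ref{finite} gives $\iv0{b_n}$. When $N_0>b_n+1$, a set $R$ covers the integers in between. It lies in $\iv0{28}+S_{\iv4{n-1}}$ in type $B$ and in $\iv0{b_{l+4}}+S_K$ in type $C$, so it is attained by Theorem~\ref{finite}. The three starred values use the transposition of the last two indices: $210$ comes from $(z_4,z_5)=(16,235)$, and $106$ and $191$ come from $(z_7,z_8)=(11,247)$ and $(331,23)$.

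\begin{itemize}
\item[$B_6$:] $m=66$, $I=\iv{-6}6$; $S_4\ni32,62,70,112,190$; $S_5\ni1,50,61,71,84,231$.\\
Chain $50,63,71,84,93,103,116,123,133,146,154,162,173$.\\
$b_n=161$, $N_0=242$, $R=\iv0{28}+\{162,190,210^*,231\}$.

\item[$B_7$:] $m=91$, $I=\iv{-6}6$; $S_4\ni15,32,87,180,231$; $S_5\ni6,50,86$; $S_6\ni72,85,97,112$.\\
Chain $65,78,91,104,117,129,137,150,162,173,186,199,209,222,234$.\\
$b_n=252$, $N_0=332$, $R=\iv0{28}+\{252,281,303\}$.

\item[$B_8$:] $m=120$; $S_4\ni124$; $S_5\ni115,125$; $S_6\ni72,114,126,180$; $S_7\ni98,113,127,144$.\\
Chain $72,114,144,180,224,270$.\\
$b_n=372$, $N_0=441$, $R=\iv0{28}+\{368,395,417\}$.

\item[$B_9$:] $m=153$; $S_6\ni72,147$; $S_7\ni98$; $S_8\ni128$.\\
Chain $0,72,147,226$. $b_n=525$, $N_0=481$.

\item[$C_7$:] $m=112$, $I=\iv{-8}9$; $S_6\ni6,66,108,170,350$; $S_7\ni91,106,118,135$.\\
Chain $91,108,124,141,157,172,184,201,214,226,243,261,276,288,305$.\\
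$b_n=252$, $N_0=419$, $R=\iv0{95}+\{243,305,350\}$.

\item[$C_8$:] $m=144$, $I=\iv{-7}{14}$; $S_7\ni6,91,139,209$; $S_8\ni120,137,151,170$.\\
Chain $91,106^*,126,143,157,176,191^*,211,228,242,261,276,290,309,329,346,360$.\\
$b_n=372$, $N_0=516$, $R=\iv0{161}+360$.

\item[$C_9$:] $m=180$, $I=\iv{-8}{30}$; $S_8\ni6,120,174,186,252$; $S_9\ni1,153,172,188,209$.\\
Chain $120,159,194,215,253,292,329,362,395,424,461$.\\
$b_n=525$, $N_0=652$, $R=\iv0{252}+461$.

\item[$C_{10}$:] $m=220$, $I=\iv{-7}{29}$; $S_8\ni120,225$; $S_9\ni153,227,299$; $S_{10}\ni190,252$.\\
Chain $120,153,190,227,252,273,310,343,378,415,452,489,524$.\\
$b_n=715$, $N_0=773$, $R=\iv0{252}+524$.

\item[$C_{11}$:] $m=264$, $I=\iv{-8}{58}$; $S_9\ni15,153$; $S_{10}\ni190,256,272,350$; $S_{11}\ni231,254,274,299$.\\
Chain $153,205,272,314,365,421,487,546,604,649$. $b_n=946$, $N_0=937$.

\item[$C_{12}$:] $m=312$, $I=\iv{-7}{57}$; $S_9\ni28,153$; $S_{10}\ni190$; $S_{11}\ni231,321$; $S_{12}\ni276,323$.\\
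Chain $153,218,276,323,384,429,494,554,597,660,725$. $b_n=1222$, $N_0=1082$.

\item[$C_{13}$:] $m=364$, $I=\iv{-8}{103}$; $S_{10}\ni190$; $S_{11}\ni231$; $S_{12}\ni276$; $S_{13}\ni325,376$.\\
Chain $190,276,376,466,556,652,746,832$. $b_n=1547$, $N_0=1274$.\qedhere
\end{itemize}
\end{proof}

\begin{Lem}[Type $B_5^{(1)}$]\label{B5}
In this type, $\sL$ is surjective.
\end{Lem}

\begin{proof}
Here $m=45$, $b_5=95$, and
$$S_3\ni42,48,84,120,174,186,414,510,\qquad S_4\ni0,1,32,41,49,60,153,172,188,209.$$
By \eqref{winB}, the integer $45A+B+s$ is attained for $A$ odd, $B^2\leq14A$ and $s\in S_4$. For $A\geq9$, the values $s=153,172,188,209$ give $45A+\iv{142}{220}$, and $s=41$ with $A+4$ in place of $A$ gives $45A+\iv{210}{232}$. So every $N\geq547$ is attained.

For odd $A\leq11$, the ten listed values of $s$ cover $\iv{96}{546}$, except for the ranges
\begin{center}
98--101, 109--128, 143--160, 202--213, 237--248,\\ 295--300, 330--337, 387--388, 422--425, 513--514.
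\end{center}
Now $S_{\iv02}\supseteq\iv0{10}$ by Theorem~\ref{finite}, and $S_3+S_4$ contains
$$91,108,116,120,133,144,152,201,206,237,246,292,327,383,415,510 .$$
Adding $\iv0{10}$ to these numbers covers the missing ranges.
\end{proof}

\section{Exceptional types}\label{s:exc}

\subsection{Types $E_6^{(1)}$ and $E_8^{(1)}$}

Let $(d,r)=(3,3)$ for $E_6$ and $(d,r)=(5,2)$ for $E_8$, so that $h=d(d+1)$. The root system contains a subsystem $\Psi$ of type $A_{d-1}^r$. The root lattice modulo $\Z\Psi$ is cyclic of order $d$, generated by the root $\gamma=(\omega_1,\omega_1,\omega_1)$, respectively $\gamma=(\omega_1,\omega_2)$. The only roots in $\Z\Psi$ are those of $\Psi$; see \cite[Chapter 4]{CS}.

For $u=(u^1,\dots,u^r)\in(\Z^d)^r$, let $x(u)\in\Z\Psi$ have components $du^i-(\sum_ju^i_j)(1,\dots,1)$. Put
$$t(u)=(x(u)\mid\gamma),\qquad\nu(u)=\tfrac12|x(u)|^2=\tfrac12\sum_i\Big(d^2|u^i|^2-d\big(\textstyle\sum_ju^i_j\big)^2\Big).$$
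Call $u$ \textit{separated} if each $u^i$ has distinct entries modulo $d+1$. The inner product of $x(u)$ with any element of $j\gamma+\Z\Psi$ is $jt(u)$ modulo $d$. Hence $x(u)$ is regular if $u$ is separated and $d\nmid t(u)$.

\begin{Lem}\label{control}
Let $v\in(\Z^d)^r$ and $\delta=t(v)$.
\begin{enumerate}
\item The integer $\nu(v)$ is attained.
\item Suppose that $u$ and $u+v$ are separated, $t\equiv t(u)\pmod{d+1}$ and $d\nmid t(t+\delta)$. Then $\nu(v)+t(t+\delta)$ is attained.
\end{enumerate}
\end{Lem}

\begin{proof}
Adding $d+1$ to the last entry of $u^1$ lowers $t(u)$ by $d+1$ and preserves separation. So in (2) we may assume $t=t(u)$. Then $x=x(u)$ and $x'=x(u+v)$ are regular, and
$$\tfrac12|x'-x|^2=\nu(v),\qquad\tfrac12|s_\gamma x'-x|^2=\nu(v)+t(t+\delta).$$
Lemma~\ref{regular} shows that both numbers are attained. For (1), a suitable $u$ exists by Theorem~\ref{hall}, and a suitable $t$ exists because $d\geq3$ is a prime not dividing $d+1$.
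\end{proof}

The point of (2) is that the components in which $v$ is zero, or very small, can be used to prescribe $t(u)$ modulo $d+1$.

\begin{Prop}[Type $E_8^{(1)}$]\label{E8}
The map $\sL$ is surjective.
\end{Prop}

\begin{proof}
We may assume $N>1240$. For $\delta=1,3,5$, put $\mu_\delta=10,15,25$ respectively. Take $v^1=(0,k)$, where $k\in\Z^4$ has sum $-\delta$. By Lemma~\ref{mordell}, $|k|^2$ can be any odd integer $A\geq\delta^2/4$. So $v^1$ contributes $\delta$ to $t(v)$, and its contribution $(25A-5\delta^2)/2$ to $\nu(v)$ can be any element of $\mu_\delta+25\N$.

The choices $v^2=0$, $(1,0,0,0,0)$, $(1,1,0,0,0)$ contribute $0,10,15$ to $\nu(v)$. So Lemma~\ref{control}(1) gives every $N$ divisible by $5$.

Now let $5\nmid N$ and $v^2=0$. Choose $u^1$ by Theorem~\ref{hall}, and let $u^2$ be any ordering of $1,\dots,5$. Its contribution $5(u^2_1+u^2_2)-30$ to $t(u)$ takes every residue modulo $6$. Hence $t(t+\delta)+\mu_\delta+25\N$ is attained whenever $5\nmid t(t+\delta)$.

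For $N\equiv1,2,3,4\pmod5$, take respectively $(\delta,t)=(5,1),(1,1),(3,3),(5,2)$. Then $t(t+\delta)+\mu_\delta\equiv N\pmod5$ and $5\nmid2t+\delta$. So $t$ lifts to a solution modulo $25$ with $|t|\leq12$, and then $t(t+\delta)+\mu_\delta\leq229<N$.
\end{proof}

\begin{Prop}[Type $E_6^{(1)}$]\label{E6}
The map $\sL$ is surjective.
\end{Prop}

\begin{proof}
We may assume $N>156$. A component $(0,v_2,v_3)$ of $v$ contributes $\delta=-(v_2+v_3)$ to $t(v)$, and $\frac34(\delta^2+3\epsilon^2)$ to $\nu(v)$, where $\epsilon=v_2-v_3$. Here $\delta$ and $\epsilon$ are arbitrary integers of the same parity. In particular, each component can contribute any number $3(a^2+3b^2)$. If $3\mid N$, one of $N/3$, $N/3-3$, $N/3-6$ is $1$ or $2$ modulo $4$, hence a sum of three squares. So Lemma~\ref{control}(1) applies.

Let $3\nmid N$, and choose $e\in\{0,1\}$ with $N-9e$ odd. Take $v^1=(0,v_2,v_3)$, $v^2=(0,e,-e)$ and $v^3=0$. Choose $u^1$ by Theorem~\ref{hall}. We may take $u^2\in\{(0,1,2),(0,2,3)\}$ and $u^3\in\{(0,1,2),(0,1,3),(0,2,3)\}$, and their joint contribution to $t(u)$ takes every residue modulo $4$. Put $s=2t+\delta$. By Lemma~\ref{control}(2), it suffices to solve
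$$4(N-9e)=s^2+2\delta^2+9\epsilon^2,\qquad s\equiv\delta\equiv\epsilon\pmod2 .$$
The condition $3\nmid t(t+\delta)$ then follows from $3\nmid N$. Write $2(N-9e)=a^2+b^2+c^2$. Two of these squares are congruent modulo $3$, so we may assume $a\equiv c\pmod3$. Take $s=a+c$, $\delta=b$ and $\epsilon=(a-c)/3$.
\end{proof}

\subsection{Types $E_7^{(1)}$ and $F_4^{(1)}$}

\begin{Prop}[Type $E_7^{(1)}$]\label{E7}
The map $\sL$ is surjective.
\end{Prop}

\begin{proof}
Here $h=18$. In $\R^6\oplus\R\sigma$ with $|\sigma|^2=2$, the roots are $\pm e_i\pm e_j$, $\pm\sigma$, and half of the vectors $\frac12(\pm e_1\pm\dots\pm e_6\pm\sigma)$. Let $X=\{0,2,4\}\cup\{3,7,9\}$. If $x\in\Z^6$ meets each class of $X$ once, then $\sum\pm x_i$ is odd. It is never $9$ modulo $18$, since $\pm2\pm3\pm4\pm7$ is never $0$ modulo $18$. Hence $x\pm\frac92\sigma$ are regular weights. The same holds for the multiples of $X$ by units. So if $y$ is realised on such a multiple, then $\frac12|y|^2$ and $\frac12|y|^2+81$ are attained. By Theorem~\ref{finite}, it suffices to realise, for each $M\in\N$, some $y=2v$ with $v\in\Z^4$ and $|v|^2=M$.

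The units permute the classes $2,4,8$ cyclically and fix $0$ and $6$. The set $\{3,7,9\}$ realises $(6)$, $(4,8)$, and $(d,d)$ for every even $d$. The set $\{0,2,4\}$ realises $(4)$, $(2,2)$, $(4,8)$, $(2,6)$, $(6,6)$ and $(2,4,6)$.

Thus every $(d,d,a,b)$ is realised up to a unit. We put $(d,d)$ on the odd classes and $(a,b)$ on the even ones, except for $(a,b)=(6,0)$, where we exchange their roles. The vectors $(0,2,4,6)$ and $(2,6,4,8)$ are also realised. Up to units, only the pattern $(0,2,4,8)$ remains, that is, $v\equiv(0,1,4,7)\pmod9$ up to signs and order.

If $M$ is odd, we avoid this pattern by choosing $v=(a,b,c,c)$. If $M$ is even, we subtract $\frac12\sum v_i$ from each entry of $v$. This preserves the norm and gives $v\equiv(3,4,7,1)\pmod9$, so that $y$ has the classes $(6,8,4,2)$.
\end{proof}

\begin{Prop}[Type $F_4^{(1)}$]\label{F4}
The map $\sL$ is surjective.
\end{Prop}

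\begin{proof}
Use the roots $\pm e_i\pm e_j$, $\pm e_i$, $\frac12(\pm1,\pm1,\pm1,\pm1)$, with $\al_0=36-x_1-x_2$. Then $p=(22,10,6,2)$, $q=(24,9,6,3)$ and $|wp-q|^2=24\sL(w)+6$. The group $W$ contains the signed permutations and the translations by $36k$, for $k\in\Z^4$ of even sum.

Reflecting in $(1,1,1,\pm1)$ and applying signed permutations, we find $(2,10,14,18)\in Wp$ and $(21,12,9,6)\in Wq$. Because of the entry $18$, the orbit $Wp$ contains every vector congruent modulo $36$ to a signed permutation of $(2,10,14,18)$. It therefore suffices to write $24N+6=|z|^2$, where $z$ is, modulo $36$, the sum of a signed permutation of $(2,10,14,18)$ and a signed permutation of $(3,6,9,12)$ or of $(15,6,9,12)$.

We may assume $N\geq6$. Put $z_4=12=18-6$, and take a primitive $(z_1,z_2,z_3)$ of squared norm $24(N-6)+6$. We may assume that $z_1,z_2$ are odd, $z_3\equiv2\pmod4$, and $z_1\equiv z_2\equiv z_3\equiv1\pmod3$.

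The numbers $10,-14,-2$ are $1,4,7$ modulo $9$. We claim that they can be ordered as $P_1,P_2,P_3$ so that $P_i\equiv z_i\pmod9$ for $i=1$ only, possibly after exchanging $z_1$ and $z_2$. If $z_1\equiv z_2\pmod 9$, take $P_1\equiv z_1$ and $P_3\not\equiv z_3$. Otherwise we may assume $z_2\not\equiv z_3$, and take $P_1\equiv z_1$ and $P_3\equiv z_2$.

Modulo $36$, we then have $z_1-P_1\equiv\pm9$, $z_2-P_2\equiv\pm3$ or $\pm15$, and $z_3-P_3\equiv\pm12$, as required.
\end{proof}

\section{Image of the affine atomic length}\label{s:main}

We can now prove the main result.

\begin{Th}\label{main}
Let $W$ be the Weyl group of an affine Kac-Moody algebra, twisted or untwisted, with $n+1$ simple reflections. Then $\sL:W\to\N$ is surjective if and only if $n\geq3$ and the type is not $A_3^{(1)}$.
\end{Th}

\begin{proof}
Suppose first that $n\leq2$, and choose a realisation defined over $\Q$. The vectors $wp-q$ lie in a lattice of rank at most $2$, on which the squared norm is a positive definite rational form. This form is anisotropic modulo infinitely many primes $\ell$, and its nonzero values then have even $\ell$-adic valuation. For large $\ell$, some $N\in\N$ makes $|p-q|^2+4\kappa\kappa'N$ of valuation $1$. By Lemma~\ref{dist}, this $N$ is not attained.

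For type $A_n^{(1)}$, it is proved in \cite{CGJL} that $\sL$ is surjective if and only if $n\geq4$. In type $A_3^{(1)}$, the value $14$ is missed because $28$ is not a sum of three squares.

Consider the other types with $n\geq3$. Types $A_{2n}^{(2)}$ and $D_n^{(1)}$ are Propositions~\ref{A2n} and~\ref{Dn}. Types $B_n^{(1)}$ and $C_n^{(1)}$ are covered by Lemmas~\ref{smallB}, \ref{smallC}, \ref{large}, \ref{medium} and~\ref{B5}. The exceptional untwisted types are Propositions~\ref{E8}, \ref{E6}, \ref{E7} and~\ref{F4}. The remaining types $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$ and $E_6^{(2)}$ are dual to $B_n^{(1)}$, $C_n^{(1)}$ and $F_4^{(1)}$, so Remark~\ref{dual} applies.
\end{proof}

\begin{Cor}\label{KM}
If a Dynkin diagram contains an affine subdiagram with at least four nodes, other than $A_3^{(1)}$, then $\sL$ maps its Weyl group onto $\N$. In particular, for a simply-laced tree, the image of $\sL$ is an interval of $\N$ if and only if the tree is not $A_2$.
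\end{Cor}

\begin{proof}
Restrict $\sL$ to the corresponding parabolic subgroup. A simply-laced tree is either of finite type, where Theorem~\ref{finite} applies, or contains some $D_k^{(1)}$ or $E_k^{(1)}$. In type $A_2$, the image is $\{0,1,3,4\}$.
\end{proof}

\begin{Rem}
Theorems~\ref{finite} and~\ref{main} together decide, in every finite and affine type, whether $\rho$ is an \textit{ideal} weight in the sense of \cite{CG}. We do not classify the other ideal weights. In particular, we do not address the conjecture of \cite{CGJL} on sums of consecutive fundamental weights in type $A_n^{(1)}$.
\end{Rem}

\begin{thebibliography}{CGJL}
\bibitem[CG]{CG} N. Chapelier-Laget and T. Gerber, \textit{Atomic length on Weyl groups}, J. Comb. Algebra (2024), doi:10.4171/JCA/104. Numbering as in arXiv:2211.12359.
\bibitem[CGJL]{CGJL} N. Chapelier-Laget, T. Gerber, N. Jacon and C. Lecouvey, \textit{Entropy of affine permutations and universality of affine atomic lengths}, arXiv:2603.22256.
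\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, \textit{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.
\bibitem[GN]{GN} T. Gerber and E. Norton, \textit{Enumerating cores of charged multipartitions}, arXiv:2609.03738.
\bibitem[GO]{GO} A. Granville and K. Ono, \textit{Defect zero $p$-blocks for finite simple groups}, Trans. Amer. Math. Soc. 348 (1996), 331--347.
\bibitem[Ha]{Hall} M. Hall, Jr., \textit{A combinatorial problem on abelian groups}, Proc. Amer. Math. Soc. 3 (1952), 584--587.
\bibitem[Ka]{Kac} V. G. Kac, \textit{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem[Mo]{Mordell} L. J. Mordell, \textit{A new Waring's problem with squares of linear forms}, Quart. J. Math. Oxford 1 (1930), 276--288.
\bibitem[SU]{SU} J. Sack and H. \'Ulfarsson, \textit{Refined inversion statistics on permutations}, Electron. J. Combin. 19 (2012).
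\end{thebibliography}

\end{document}
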